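\documentclass[12pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}

\title[Classification of string algebroids]{A short proof of the classification of holomorphic string algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez, Rubio and Tipler proved that holomorphic string algebroids are classified by the first \v Cech cohomology of a sheaf of non-abelian groups. We give a short proof of this theorem directly from the Courant axioms. A local trivialization amounts to lifts of the coordinate vector fields for which certain functions vanish. After a linear correction of arbitrary lifts, these functions are homogeneous of negative degree, and hence zero. The proof also applies in the smooth category.
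\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In his letters to Weinstein, \v Severa observed that a smooth transitive Courant algebroid is locally of the form $TU\oplus\fg\oplus T^*U$, and proposed to classify these objects by gluing \cite[Letter 3]{Severa}. For a Lie group $G$ with an invariant pairing on its Lie algebra, he wrote down a central extension $\cS$ of the sheaf of $G$-valued functions by closed two-forms, and pointed out that its torsors do not quite classify transitive Courant algebroids \cite[Letter 4]{Severa}. The objects which they do classify were identified by Garcia-Fernandez, Rubio and Tipler \cite{GRT}. They are the \emph{string algebroids}, that is, Courant extensions
\begin{equation}\label{eq:ses}
0\longrightarrow T^*X\longrightarrow Q\overset{\rho}{\longrightarrow} A_P\longrightarrow 0
\end{equation}
of the Atiyah algebroid of a principal $G$-bundle $P$, where $P$ is part of the data.

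This note gives a new proof of the classification theorem \cite[Thm.~3.8]{GRT}: on any complex manifold $X$, the isomorphism classes of holomorphic string algebroids are in bijection with $H^1(\cS)$. The deformation theory in \cite[Sec.~4]{GRT} is a separate matter and is not considered here.

The original proof describes $Q$ by a Dolbeault operator, a connection $\theta$ and a three-form $H$, following the normal form of Chen, Sti\'enon and Xu \cite{CSX}. It then determines when two triples $(P,H,\theta)$ give isomorphic algebroids, using \cite{GRTmoduli}, and compares triples with cocycles by a \v Cech--de Rham calculation with Chern--Simons forms.

A shorter proof can be assembled from the literature along \v Severa's plan. For local triviality, one chooses an isotropic splitting, computes the bracket in this splitting, proves that the resulting three-form is closed, finds how it varies with the splitting, and removes it by the Poincar\'e lemma (see \cite[Letters 1 and 3]{Severa}, and cf.\ \cite{Bressler} and \cite[Prop.~6]{CD}). For the transition functions, one specializes the equations for isomorphisms between normal forms \cite{CSX,GRTmoduli} (see also \cite{SXZ}).

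We keep the plan of trivializing and gluing, and shorten both local steps. A trivialization of $Q$ over a given trivialization of $P$ amounts to lifts $e_i$ of the coordinate vector fields such that
\begin{equation}\label{eq:introframe}
\la e_i,e_j\ra=0,\qquad \la[e_i,e_j],e_k\ra=0.
\end{equation}
Instead of solving these equations, we lift the Euler vector field to a section $\varepsilon$ of $Q$ and solve $[\varepsilon,e_i]=-e_i$. This equation is linear, involves one $e_i$ at a time, and has no integrability condition. The functions in \eqref{eq:introframe} are then homogeneous of degrees $-2$ and $-3$, so they vanish. Thus the bracket of $Q$ is never computed, no isotropic splitting has to be chosen, and no form has to be proved closed. In the local model, the same equations \eqref{eq:introframe} turn into the definition of $\cS$ after one skew-symmetrization.

The idea of lifting an Euler vector field to obtain a normal form comes from Bursztyn, Lima and Meinrenken \cite{BLM}. With Bischoff, they used it to prove a splitting theorem for smooth Courant algebroids, by means of flows on a deformation space \cite{BBLM}. Lima \cite{Lima} has given another proof of the local splitting, one coordinate at a time. In our setting an eigenvalue count replaces the flows. The tensoriality arguments in Lemmas \ref{lem:model} and \ref{lem:lifts} are of a standard kind (cf.\ \cite{Bressler,Severa,Vaisman}). No result from the works above is assumed in the proofs.

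Section \ref{sec:def} fixes the definitions and compares them with those in \cite{GRT}. Section \ref{sec:class} contains the proof, which ends with Theorem \ref{th:main}. Appendix \ref{sec:smooth} records the smooth version.

\section{Definitions and basic properties}\label{sec:def}

Throughout, $X$ is a complex manifold of dimension $n$, $G$ is a complex Lie group, and $c$ is a non-degenerate $\Ad$-invariant symmetric bilinear form on its Lie algebra $\fg$. Bundles, maps, sections and forms are holomorphic.

\subsection{String algebroids}

A \emph{Courant algebroid} is a vector bundle $Q\to X$ with a non-degenerate symmetric pairing $\la\cdot,\cdot\ra$, a bundle map $\pi\colon Q\to TX$, and a $\CC$-bilinear bracket on its sheaf of sections, such that
\begin{itemize}
\item[(D1)] $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$,
\item[(D2)] $\pi[u,v]=[\pi u,\pi v]$,
\item[(D3)] $[u,fv]=(\pi u)(f)\,v+f[u,v]$,
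\item[(D4)] $(\pi u)\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra$,
\item[(D5)] $[u,v]+[v,u]=2d\la u,v\ra$,
\end{itemize}
for local sections $u,v,w$ and functions $f$. Here a one-form $\xi$ is regarded as a section of $Q$ by the rule\footnote{This is the map $\frac12\pi^*$ of \cite[Sec.~2.2]{GRT}. The constant in (D5) is the one satisfied by the explicit brackets in \cite{GRT}, and agrees with \cite[Sec.~2.1]{GRTgauge}.}
\begin{equation}\label{eq:incl}
2\la\xi,v\ra=\xi(\pi v).
\end{equation}
By (D4) and (D2) we have $2\la[u,\xi],v\ra=(\pi u)(\xi(\pi v))-\xi([\pi u,\pi v])$, that is,
\begin{equation}\label{eq:Lie}
[u,\xi]=L_{\pi u}\xi .
\end{equation}

For a principal $G$-bundle $P$, let $A_P=TP/G$ be its Atiyah algebroid. The kernel $\ad P$ of the anchor carries the pairing $c$. An isomorphism $g\colon P\to P'$ over $X$ induces a map $g_*\colon A_P\to A_{P'}$ which preserves anchors, brackets and $c$.

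\begin{definition}[{\cite[Defs.~2.2 and 2.3]{GRT}}]\label{def:string}
A \emph{string algebroid} $(Q,P,\rho)$ is given by a Courant algebroid $Q$, a principal $G$-bundle $P$ and an exact sequence \eqref{eq:ses}, where $\rho$ preserves anchors and brackets, and $\la u,v\ra=c(\rho u,\rho v)$ for $u,v\in\Ker\pi$.

An \emph{isomorphism} $(\varphi,g)\colon(Q,P,\rho)\to(Q',P',\rho')$ consists of isomorphisms over $X$ of vector bundles $\varphi\colon Q\to Q'$ and of principal bundles $g\colon P\to P'$, such that $\varphi$ preserves pairings and brackets, is the identity on $T^*X$, and satisfies $\rho'\varphi=g_*\rho$.
\end{definition}

\subsection{The local model}

For $U\subset X$ open, let $P_0=U\times G$. Using right-invariant vector fields on $G$, we have $A_{P_0}=TU\oplus\fg$. Consider $Q_0=TU\oplus\fg\oplus T^*U$, with the projections $\pi$ to $TU$ and $\rho_0$ to $A_{P_0}$, the pairing
$$
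\la V+r+\xi,V+r+\xi\ra=\xi(V)+c(r,r),
$$
and the bracket
\begin{equation}\label{eq:bracket}
\begin{split}
[V+r+\xi,W+t+\eta]={}&[V,W]+V(t)-W(r)-[r,t]\\
&+L_V\eta-i_Wd\xi+2c(dr,t).
\end{split}
\end{equation}
The following fact is well known. We check it for completeness.

\begin{lemma}\label{lem:model}
The triple $(Q_0,P_0,\rho_0)$ is a string algebroid.
\end{lemma}

\begin{proof}
The first line of \eqref{eq:bracket} is the bracket of $A_{P_0}$, and (D2)--(D5) follow by substitution. Let $J(u,v,w)$ be the left side of (D1) minus the right side. It is $\cO_U$-linear in $w$ by (D2) and (D3). Since $[df,w]=0$ and $[u,df]=d((\pi u)f)$, axioms (D4) and (D5) give $J(u,u,w)=J(u,v,v)=0$. Hence $J$ is a tensor. On sections with constant coefficients in a chart the bracket is $-[r,t]$, so $J=0$.
\end{proof}

A map $g\colon U\to G$ acts on $P_0$ by $(x,h)\mapsto(x,g(x)h)$, and every automorphism of $P_0$ has this form. Setting $a^g=g^{-1}dg$ and $b^g=dg\,g^{-1}=\Ad_ga^g$, we have
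\begin{equation}\label{eq:gauge}
g_*(V+r)=V+b^g(V)+\Ad_gr,\qquad db^g(V,W)=[b^g(V),b^g(W)].
\end{equation}

\subsection{The gluing sheaf}

Let $\cS(U)$ be the set of pairs $(g,B)$, formed by a map $g\colon U\to G$ and a two-form $B$ on $U$, such that
\begin{equation}\label{eq:S}
dB=-\tfrac16c(a^g,[a^g,a^g]).
\end{equation}
Explicitly, $dB(V,W,Z)=-c(a^g(V),[a^g(W),a^g(Z)])$. The product is
\begin{equation}\label{eq:product}
(g_1,B_1)(g_2,B_2)=\big(g_1g_2,\;B_1+B_2+c(\Ad_{g_2}^{-1}a^{g_1}\wedge a^{g_2})\big).
\end{equation}
That $\cS$ is a sheaf of groups will follow from Proposition \ref{prop:aut}.

\begin{remark}
This is the sheaf of \cite[Sec.~3.1]{GRT}. There, $B$ is a smooth $(2,0)$-form, and the right side of \eqref{eq:S} is first written as $CS(\theta')-CS(\theta)-dc(\theta'\wedge\theta)$, where $\theta$ is the trivial connection and $\theta'=g^*\theta$. To compare, note that $\tau(x,y,z)=c(x,[y,z])$ is symmetric on $\fg$-valued one-forms. Both connections are flat, so $CS(\theta)=-\frac16\tau(\theta,\theta,\theta)$, likewise for $\theta'$, and $2dc(\theta'\wedge\theta)=\tau(\theta',\theta,\theta)-\tau(\theta',\theta',\theta)$. The expression above is thus the binomial expansion of $-\frac16\tau(\theta'-\theta,\theta'-\theta,\theta'-\theta)$, which is the right side of \eqref{eq:S}. As this has type $(3,0)$, the form $B$ is automatically holomorphic.
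\end{remark}

\section{Classification}\label{sec:class}

In this section we first describe trivializations by means of $n$ sections. We apply this description twice, to prove local triviality and to find the automorphisms of the model, and then we glue.

\subsection{Trivializations}

Let $U$ be a chart with coordinates $z^1,\ldots,z^n$. We regard $\del_i=\del/\del z^i$ also as a section of $A_{P_0}$ and of $Q_0$.

\begin{lemma}\label{lem:lifts}
Let $(Q,P,\rho)$ be a string algebroid on $U$, let $g\colon P_0\to P$ be an isomorphism, and let $e_1,\ldots,e_n$ be sections of $Q$ with
$$
\rho(e_i)=g_*\del_i,\qquad \la e_i,e_j\ra=0 .
$$
Then the functions $\la[e_i,e_j],e_k\ra$ are totally skew in $i,j,k$. They all vanish if and only if there is an isomorphism $(\varphi,g)\colon(Q_0,P_0,\rho_0)\to(Q,P,\rho)$ with $\varphi(\del_i)=e_i$, and this isomorphism is unique.
\end{lemma}

\begin{proof}
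We must set $\varphi(\del_i)=e_i$ and $\varphi(\xi)=\xi$. For $r\in\fg$, the vector $\varphi(r)$ must be a lift of $g_*r$ orthogonal to all the $e_i$. By \eqref{eq:incl} there is exactly one, namely
\begin{equation}\label{eq:phir}
\varphi(r)=\tilde r-2\sum_i\la\tilde r,e_i\ra\,dz^i,
\end{equation}
where $\tilde r$ is any local lift. The resulting bundle map satisfies $\rho\varphi=g_*\rho_0$, so it is bijective and preserves anchors. It also preserves pairings: by \eqref{eq:incl} if one argument is a one-form, by Definition \ref{def:string} if both lie in $\fg$, and because both sides vanish on the pairs $(\del_i,\del_j)$ and $(\del_i,r)$.

It remains to decide when $\Delta(u,v)=[\varphi u,\varphi v]-\varphi[u,v]$ vanishes. Since $\rho$, $\rho_0$ and $g_*$ preserve brackets, $\Delta(u,v)$ is a one-form. Consider
$$
T(u,v,w)=\tfrac12\Delta(u,v)(\pi w)=\la[\varphi u,\varphi v],\varphi w\ra-\la[u,v],w\ra .
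$$
The last expression is skew in $u,v$ by (D5), and in $v,w$ by (D4). The middle one is $\cO_U$-linear in $w$ and vanishes for $w\in\Ker\pi$. By skew-symmetry the same holds in each argument. Hence $T$, and with it $\Delta$, vanishes if and only if all the functions $T(\del_i,\del_j,\del_k)=\la[e_i,e_j],e_k\ra$ do.
\end{proof}

\begin{proposition}\label{prop:local}
Every string algebroid $(Q,P,\rho)$ is locally isomorphic to $(Q_0,P_0,\rho_0)$.
\end{proposition}

\begin{proof}
On a small coordinate ball centred at a given point, choose an isomorphism $g\colon P_0\to P$ and any sections $u_i$ of $Q$ with $\rho(u_i)=g_*\del_i$. Set
$$
E=\sum_iz^i\del_i,\qquad \varepsilon=\sum_iz^iu_i .
$$
Since $[E,\del_i]=-\del_i$, the section $\xi_i=[\varepsilon,u_i]+u_i$ lies in $\Ker\rho$, so it is a one-form. With $m_t(z)=tz$, the one-form $\eta_i=\int_0^1m_t^*\xi_i\,dt$ satisfies
$$
L_E\eta_i+\eta_i=\int_0^1\frac{d}{dt}\big(t\,m_t^*\xi_i\big)\,dt=\xi_i .
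$$
By \eqref{eq:Lie}, the corrected lifts $e_i=u_i-\eta_i$ satisfy
$$
[\varepsilon,e_i]=-e_i .
$$
Now $[\varepsilon,\cdot]$ is a derivation of the bracket and of the pairing, by (D1) and (D4). Therefore
$$
E\la e_i,e_j\ra=-2\la e_i,e_j\ra,\qquad E\la[e_i,e_j],e_k\ra=-3\la[e_i,e_j],e_k\ra .
$$
A function $f$ on the ball with $Ef=-\ell f$ and $\ell>0$ is zero, because $t^\ell f(tz)$ is constant for $t\in(0,1]$ and tends to $0$ with $t$. Thus Lemma \ref{lem:lifts} gives the required isomorphism.
\end{proof}

\subsection{Automorphisms of the local model}

We now take $Q=Q_0$ in Lemma \ref{lem:lifts}.

\begin{proposition}\label{prop:aut}
The map $(\varphi,g)\mapsto(g,B)$, where
$$
B(V,W)=\la\varphi V,W\ra-\la\varphi W,V\ra
$$
for vector fields $V$ and $W$, is an isomorphism from the sheaf of automorphisms of $(Q_0,P_0,\rho_0)$ onto $\cS$. It takes composition to the product \eqref{eq:product}.
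\end{proposition}

\begin{proof}
The map is compatible with restrictions, so we may work in a chart. Fix $g$ and write $b_i=b^g(\del_i)$. By \eqref{eq:gauge}, the lifts of $g_*\del_i$ are the sections
$$
e_i=\del_i+b_i+\sum_j\beta_{ij}\,dz^j .
$$
The equations $\la e_i,e_j\ra=0$ say that the symmetric part of $\beta_{ij}$ is $-c(b_i,b_j)$. Their solutions are thus parametrized by the skew part $B_{ij}=\la e_i,\del_j\ra-\la e_j,\del_i\ra$, which is an arbitrary two-form. The bracket $[e_i,e_j]$ lifts $g_*[\del_i,\del_j]=0$, so it is a one-form, and \eqref{eq:bracket} gives
$$
2\la[e_i,e_j],e_k\ra=\del_i\beta_{jk}-\del_j\beta_{ik}+\del_k\beta_{ij}+2c(\del_kb_i,b_j).
$$
The left side is totally skew by Lemma \ref{lem:lifts}, so we may skew-symmetrize the right side. This replaces $\beta$ by $B$, and $2\del_kb_i$ by $\del_kb_i-\del_ib_k=[b_k,b_i]$. We obtain
$$
2\la[e_i,e_j],e_k\ra=dB(\del_i,\del_j,\del_k)+c(b_i,[b_j,b_k]).
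$$
As $b^g=\Ad_ga^g$, this vanishes precisely when \eqref{eq:S} holds. By Lemma \ref{lem:lifts}, our map is a bijection onto $\cS$.

As for the product, \eqref{eq:phir} gives $\varphi(r)=\Ad_gr-2c(r,a^g)$. For two automorphisms, the one-form part of $\varphi_1\varphi_2V=\varphi_1\big(V+b^{g_2}(V)+\beta_2(V,\cdot)\big)$, evaluated on $W$, is therefore
$$
\beta_1(V,W)+\beta_2(V,W)-2c\big(b^{g_2}(V),a^{g_1}(W)\big).
$$
Its skew part is $B_1+B_2+c(a^{g_1}\wedge b^{g_2})$, which is \eqref{eq:product} by the invariance of $c$.
\end{proof}

\subsection{Gluing}

Recall that $H^1(\cS)$ is the set of cocycles $s_{\mu\nu}\in\cS(U_\mu\cap U_\nu)$ on open covers of $X$, where two cocycles are identified if, on a common refinement, $s'_{\mu\nu}=h_\mu s_{\mu\nu}h_\nu^{-1}$ for some $h_\mu\in\cS(U_\mu)$. The rest of the argument is the same as for vector bundles.

\begin{theorem}[{\cite[Thm.~3.8]{GRT}}]\label{th:main}
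The isomorphism classes of string algebroids on $X$, with structure group $G$ and pairing $c$, are in natural bijection with $H^1(\cS)$. The string algebroid corresponding to a cocycle $(g_{\mu\nu},B_{\mu\nu})$ has a principal bundle with transition functions $g_{\mu\nu}$.
\end{theorem}

\begin{proof}
Let $(Q,P,\rho)$ be a string algebroid. By Proposition \ref{prop:local}, there are an open cover $\{U_\mu\}$ and isomorphisms $\psi_\mu\colon(Q_0,P_0,\rho_0)\to(Q,P,\rho)$ over $U_\mu$. By Proposition \ref{prop:aut}, $s_{\mu\nu}=\psi_\mu^{-1}\psi_\nu$ is a cocycle with values in $\cS$. After refinement, any other choice has the form $\psi_\mu h_\mu^{-1}$ and gives $h_\mu s_{\mu\nu}h_\nu^{-1}$. So the class $[s]\in H^1(\cS)$ depends only on the isomorphism class of $(Q,P,\rho)$.

Suppose that a second string algebroid, with trivializations $\psi'_\mu$, gives the same class. After refinement $s'_{\mu\nu}=h_\mu s_{\mu\nu}h_\nu^{-1}$, so the isomorphisms $\psi'_\mu h_\mu\psi_\mu^{-1}$ agree on overlaps and define a global isomorphism.

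Finally, by Proposition \ref{prop:aut}, any cocycle in $\cS$ is a cocycle $(\varphi_{\mu\nu},g_{\mu\nu})$ of automorphisms of the model. The $\varphi_{\mu\nu}$ define a vector bundle $Q$, and the $g_{\mu\nu}$ a principal bundle $P$. The pairing, anchor, bracket and $\rho_0$ are compatible with these transition functions, so they descend. The conditions in Definition \ref{def:string} are local, and hence we obtain a string algebroid with the given cocycle.
\end{proof}

\appendix

\section{The smooth case}\label{sec:smooth}

Let $M$ be a smooth manifold and $G$ a real Lie group with a non-degenerate invariant pairing $c$ on its Lie algebra. Define string algebroids and the sheaf $\cS$ as in Section \ref{sec:def}, with smooth real data in place of holomorphic data.

\begin{theorem}[{\cite[Thm.~A.1]{GRT}}]
The isomorphism classes of smooth string algebroids on $M$ are in natural bijection with $H^1(\cS)$.
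\end{theorem}

\begin{proof}
Use real coordinates in Section \ref{sec:class}. The only analytic steps are the integral defining $\eta_i$ and the limit of $t^\ell f(tz)$ in Proposition \ref{prop:local}, and both are valid for smooth data on a ball.
\end{proof}

\end{document}
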